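\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B^n}
\newcommand{\HH}{\mathbb H^n}
\newcommand{\RE}{\mathrm{Re}\,}

\title[Potentials with constant differential norm]{K\"ahler potentials on the unit ball with constant differential norm: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Seo proved that the Bergman metric of the unit ball $\B$ has, up to rotations and additive constants, only one K\"ahler potential whose differential has constant norm. We derive this theorem from one identity for the norm, the rank of a matrix of Taylor coefficients, and the fact that a holomorphic map into a sphere is constant. The argument is the same in every dimension and applies to local potentials.

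As an application, we give a short proof of their characterization of the Cayley transform among M\"obius transformations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{potential} of a K\"ahler form $\omega=\sqrt{-1}\sum g_{j\bar k}\,dz_j\wedge d\bar z_k$ is a smooth real function $\eta$ with $\sqrt{-1}\partial\bar\partial\eta=\omega$. It has \emph{constant differential norm} if the function
$$
\|\partial\eta\|_\omega^2=\sum_{j,k}g^{j\bar k}\,\frac{\partial\eta}{\partial z_j}\,\frac{\partial\eta}{\partial\bar z_k}
$$
is constant.

Interest in this norm comes from Gromov's work \cite{Gromov}, by which a bound for it on a complete manifold forces the $L^2$ harmonic forms to vanish outside the middle degree. Kai--Ohsawa \cite{KO} found a potential with constant differential norm for the Bergman metric of every bounded homogeneous domain, and showed that all such potentials have the same norm. Choi--Lee--Seo used the value of this norm to characterize the ball \cite{CLS1}, and later computed it for local potentials on all bounded symmetric domains \cite{CLS2}. Uniqueness of the potential itself was studied on the disc by Choi--Lee--Yoo \cite{CLY} and established on the ball by Lee--Seo \cite{LS}.

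\medskip

The purpose of this paper is to give an elementary proof of the theorem of Lee--Seo. For $n\geq1$ write $w'=(w_1,\ldots,w_{n-1})$ and
$$
\B:=\{z\in\mathbb C^n:|z|<1\},\qquad
\HH:=\{w\in\mathbb C^n:\RE w_n>|w'|^2\}.
$$
The Cayley transform
$$
\mathcal C(z):=\left(\frac{z'}{1-z_n},\frac{1+z_n}{1-z_n}\right)
$$
maps $\B$ biholomorphically onto $\HH$ and sends $0$ to $e_n:=(0,\ldots,0,1)$. Put
$$
\psi_0(w):=(\RE w_n-|w'|^2)^{-n-1},\qquad
\varphi_0(z):=\psi_0(\mathcal C(z))=\left(\frac{|1-z_n|^2}{1-|z|^2}\right)^{n+1}.
$$
The Bergman metrics of the two domains are $\omega_{\HH}=\sqrt{-1}\partial\bar\partial\log\psi_0$ and $\omega_{\B}=\mathcal C^*\omega_{\HH}$, and $\log\psi_0$ is called the \emph{canonical potential} of $\HH$.

\begin{theorem}[{\cite[Theorem 1.1]{LS}}]\label{main}
Let $\psi$ be a positive function on $\HH$ such that $\log\psi$ is a potential of $\omega_{\HH}$ with constant differential norm. Then $\|\partial\log\psi\|^2_{\omega_{\HH}}\equiv n+1$, and
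$$
\psi=r\,\psi_0\circ\sigma
$$
for a constant $r>0$ and an automorphism $\sigma$ of $\HH$ fixing $e_n$.
\end{theorem}

Numbers of results in \cite{LS} refer to its arXiv version, where the unavoidable factor $r$ is left implicit. With the notation $a\cdot b:=\sum_j a_jb_j$, the theorem takes the following equivalent form on the ball.

\begin{corollary}\label{ball}
The potentials of $\omega_{\B}$ with constant differential norm are exactly the functions
\begin{equation}\label{family}
(n+1)\log\frac{|1-z\cdot\bar\zeta|^2}{1-|z|^2}+\log r,\qquad |\zeta|=1,\quad r>0.
\end{equation}
\end{corollary}

The proof in \cite{LS} has two parts. The first determines the constant, by treating the half plane and then reducing to it along totally geodesic discs. The second takes the complete holomorphic vector field constructed by Choi--Lee \cite{CL}, brings it to a normal form in $\mathfrak{su}(n,1)$, and examines the resulting cases. The first part can be replaced by \cite{KO} or by the curvature computation in \cite[Theorem 2.1]{CLS2}. We know of no earlier replacement for the second.

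Our proof uses none of these results. As in \cite{LS}, we describe the unknown potential by a holomorphic function $f$, but we work on the ball and compare with $-\log(1-|z|^2)$. The condition on the norm then becomes
$$
|\nabla f|^2-|1-z\cdot\nabla f|^2=\frac{\lambda}{1-|z|^2}
$$
for a constant $\lambda$. The Taylor coefficients of the left side form a matrix of finite rank, which forces $\lambda=0$. Hence $\nabla f/(1-z\cdot\nabla f)$ maps into the unit sphere and is constant, and this determines $f$. The use of the rank of a coefficient matrix is a classical idea of Calabi \cite{Calabi}, developed by Umehara \cite{Umehara}; the case we need is proved below in a few lines.

\medskip

The same computation recovers another result of Lee--Seo.

\begin{theorem}[{\cite[Theorem 1.4]{LS}}]\label{mobius}
Let $G\colon\B\to\Omega\subset\mathbb C^n$ be a biholomorphism given by a M\"obius (that is, projective linear) transformation. Let $(g^\Omega_{j\bar k})$ be the matrix of the K\"ahler--Einstein metric $\omega_\Omega=(G^{-1})^*\omega_{\B}$. If $\log\det(g^\Omega_{j\bar k})$ has constant differential norm, then $G\circ U=L\circ\mathcal C$ for a unitary map $U$ and an invertible complex affine map $L$. In particular, $\Omega=L(\HH)$.
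\end{theorem}

Section~\ref{geometry} contains the formula for the norm and determines the constant. Section~\ref{proof main} completes the proofs of Theorem~\ref{main} and Corollary~\ref{ball}, and extends them to local potentials. Section~\ref{proof mobius} proves Theorem~\ref{mobius} and explains why the remaining application in \cite{LS}, on affine homogeneous domains, does not hold as stated.

\section{Geometry of $\mathbb B^n$}\label{geometry}

\subsection{Potentials of the Bergman metric}
Let $\rho:=1-|z|^2$, so that $\omega_{\B}=-(n+1)\sqrt{-1}\partial\bar\partial\log\rho$. The matrix of the metric and its inverse are
\begin{equation}\label{metric}
g_{j\bar k}=\frac{n+1}{\rho}\left(\delta_{jk}+\frac{\bar z_jz_k}{\rho}\right),\qquad
g^{j\bar k}=\frac{\rho}{n+1}\left(\delta_{jk}-z_j\bar z_k\right).
\end{equation}
If $\eta$ is a potential of $\omega_{\B}$, then $\eta+(n+1)\log\rho$ is real and pluriharmonic on the ball. Hence
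\begin{equation}\label{eta}
\eta=(n+1)\left(-\log\rho+f+\bar f\,\right)
\end{equation}
for some holomorphic function $f$. We set
$$
p:=\nabla f=\left(\frac{\partial f}{\partial z_1},\ldots,\frac{\partial f}{\partial z_n}\right),\qquad q:=1-z\cdot p.
$$
Both $p$ and $q$ are holomorphic.

\subsection{A formula for the differential norm}

\begin{lemma}\label{formula}
$\|\partial\eta\|^2_{\omega_{\B}}=(n+1)\left(1+\rho\,(|p|^2-|q|^2)\right)$.
\end{lemma}

\begin{proof}
We have $\partial\eta=(n+1)\sum_j\xi_j\,dz_j$ with $\xi=\bar z/\rho+p$, so \eqref{metric} gives
$$
\|\partial\eta\|^2_{\omega_{\B}}=(n+1)\,\rho\left(|\xi|^2-|z\cdot\xi|^2\right).
$$
Since $z\cdot p=1-q$ and $z\cdot\xi=1/\rho-q$,
$$
|\xi|^2=\frac{|z|^2}{\rho^2}+\frac{2-2\RE q}{\rho}+|p|^2,\qquad
|z\cdot\xi|^2=\frac1{\rho^2}-\frac{2\RE q}{\rho}+|q|^2.
$$
The difference of these two expressions is $1/\rho+|p|^2-|q|^2$.
\end{proof}

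\subsection{Uniqueness of the constant}

\begin{lemma}\label{constant}
If $\|\partial\eta\|^2_{\omega_{\B}}$ is constant, then it equals $n+1$, and $|p|\equiv|q|$.
\end{lemma}

\begin{proof}
Write the constant as $(n+1)(1+\lambda)$. By Lemma~\ref{formula}, $|p|^2-|q|^2=\lambda/\rho$. On the line $z=(t,0,\ldots,0)$ this reads
$$
|p_1|^2+\cdots+|p_n|^2-|q|^2=\lambda\sum_{k\geq0}t^k\bar t^{\,k}.
$$
On each side, form the $(n+2)\times(n+2)$ matrix of the Taylor coefficients of $t^k\bar t^{\,l}$, $0\leq k,l\leq n+1$. For a holomorphic function $h=\sum a_kt^k$, the matrix of $|h|^2$ is $(a_k\bar a_l)$, which has rank at most one. So the matrix on the left has rank at most $n+1$. The matrix on the right is $\lambda I_{n+2}$. Therefore $\lambda=0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof main}

We prove the statement on the ball and then transfer it to $\HH$. Let $\eta$ be a potential of $\omega_{\B}$ with constant differential norm, written as in \eqref{eta}. By Lemma~\ref{constant}, $|p|\equiv|q|$.

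\smallskip
{\bf Step 1:} The function $q$ has no zeros, since at a zero we would have $p=0$ and hence $q=1-z\cdot p=1$. Thus $F:=p/q$ is holomorphic and $|F|\equiv1$. It follows that
$$
0=\sum_k\frac{\partial^2|F|^2}{\partial z_k\partial\bar z_k}=\sum_{j,k}\left|\frac{\partial F_j}{\partial z_k}\right|^2,
$$
so $F$ is a constant unit vector, which we call $-\bar\zeta$.

\smallskip
{\bf Step 2:} Substituting $p=-q\bar\zeta$ in $q=1-z\cdot p$, we obtain
$$
q=\frac1{1-z\cdot\bar\zeta},\qquad
\nabla f=p=\frac{-\bar\zeta}{1-z\cdot\bar\zeta}=\nabla\log(1-z\cdot\bar\zeta).
$$
Hence $f-\log(1-z\cdot\bar\zeta)$ is constant, and $\eta$ has the form \eqref{family}. Conversely, these $p$ and $q$ satisfy $|p|=|q|$ for every unit vector $\zeta$, so each function \eqref{family} has constant differential norm by Lemma~\ref{formula}. This proves Corollary~\ref{ball}.

\smallskip
{\bf Step 3:} Let $\psi$ be as in Theorem~\ref{main}. As $\mathcal C$ is a holomorphic isometry, the above applies to $\eta=\log\psi\circ\mathcal C$, and the squared norm is $n+1$ by Lemma~\ref{constant}. Choose a unitary map $U$ with $U\zeta=e_n$. Then $z\cdot\bar\zeta=(Uz)_n$, and \eqref{family} says that
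$$
\psi\circ\mathcal C=r\,\varphi_0\circ U=r\,\psi_0\circ\mathcal C\circ U.
$$
Theorem~\ref{main} follows with $\sigma:=\mathcal C\circ U\circ\mathcal C^{-1}$. \qed

\begin{remark}
The conclusion of Corollary~\ref{ball} also holds for a potential $\eta$ with constant differential norm that is defined only on a connected open set $D\subset\B$. Indeed, the proof of Lemma~\ref{constant} uses $\eta$ only near the origin. The automorphisms of $\B$ act transitively and isometrically, so the squared norm is $n+1$ wherever $D$ lies. On a small ball in $D$ we can write $\eta$ as in \eqref{eta}, and Lemma~\ref{formula} gives $|p|\equiv|q|$ there. By Steps 1 and 2, $\eta$ agrees on this ball with one of the functions \eqref{family}. Their difference is pluriharmonic on $D$, so it vanishes on all of $D$.
\end{remark}

\section{Proof of Theorem~\ref{mobius}}\label{proof mobius}

The denominator of $G$ has no zeros on $\B$, so we may take it to be $\ell(z)=1-z\cdot\bar\zeta$ with $|\zeta|\leq1$. Then
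$$
G(z)=G(0)+\frac{Az}{\ell(z)},
$$
where $A=dG(0)$ is invertible. With $z$ and $\zeta$ as column vectors,
$$
dG=\frac{A}{\ell}\left(I_n+\frac{z\bar\zeta^{\,t}}{\ell}\right),\qquad
\det dG=\frac{\det A}{\ell^{\,n+1}}.
$$
By \eqref{metric}, $\det(g_{j\bar k})=(n+1)^n\rho^{-n-1}$. Taking determinants in $G^*\omega_\Omega=\omega_{\B}$ therefore gives
$$
\log\det(g^\Omega_{j\bar k})\circ G=(n+1)\log\frac{|\ell|^2}{\rho}+\text{const}.
$$
This is a potential of $\omega_{\B}$ with constant differential norm, for which $p=-\bar\zeta/\ell$ and $q=1/\ell$. Lemma~\ref{constant} yields $|\zeta|=1$. Choose a unitary map $U$ with $Ue_n=\zeta$. Then
$$
G(Uz)=G(0)+AU\frac{z}{1-z_n},\qquad
\mathcal C(z)=e_n+\operatorname{diag}(1,\ldots,1,2)\frac{z}{1-z_n}.
$$
Both maps are invertible affine functions of $z/(1-z_n)$, so $G\circ U=L\circ\mathcal C$ with $L$ affine and invertible. \qed

\begin{remark}
Theorem 1.3 of \cite{LS} states that an affine homogeneous domain biholomorphic to $\B$ must be affine equivalent to $\HH$. For $n\geq2$ this statement needs an additional hypothesis, as the classical tube realization of the ball shows (see \cite[Section 3]{EI} for such tubes). The biholomorphism $w\mapsto(w',w_n+w'\cdot w')$ maps $\HH$ onto
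$$
T:=\{u\in\mathbb C^n:\RE u_n>2\,|\RE u'|^2\}.
$$
The imaginary translations and the affine maps
$$
u\mapsto(u'+b,\;u_n+4\,b\cdot u'+2\,b\cdot b),\qquad u\mapsto(su',s^2u_n)\qquad(b\in\mathbb R^{n-1},\ s>0)
$$
generate a group acting transitively on $T$. The boundary of $T$ contains $\sqrt{-1}\,\mathbb R^n$, whereas every real line in $\partial\HH$ is parallel to $\sqrt{-1}\,e_n$. Hence $T$ and $\HH$ are not affine equivalent when $n\geq2$. This has no bearing on Theorems~\ref{main} and~\ref{mobius}.
\end{remark}

\end{document}
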